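\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\Pb{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cZ{\mathcal{Z}}
\def\one{\mathbf{1}}
\def\fb{\bar f}
\def\st{\mathrm{st}}
\DeclareMathOperator{\diam}{diam}

\title{Sharp expansions to all orders for the admittivity\\ of a dilute cell suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The effective admittivity of a suspension of cells with thin resistive
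membranes is expanded to every order in the concentration. The cells have
arbitrary shapes and form a stationary ergodic hard-core configuration in
dimension $d\ge2$. Only upper bounds on finitely many correlation functions are
required, and no mixing assumption is made. The term of order $k$ is expressed
through the membrane polarization tensors of groups of at most $k$ cells. At
concentration $f$, the error after $n$ terms is $O(f^{n+1}|\log f|^n)$,
uniformly in the frequency and in the shapes. This bound is shown to be attained
for every $n$. The estimates hold for finite samples even without stationarity.
For periodic and randomly deformed periodic suspensions of small cells, the
logarithms disappear and the series converges.
\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification (MSC2020): 35B27, 35R60, 78A48.}

\tableofcontents

\section{Introduction}

A cell membrane blocks slowly varying currents and lets rapidly varying ones
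through. The effective admittivity $K^*$ of a cell suspension therefore depends
on the frequency, and impedance spectroscopy uses this dependence to learn about
the cells. To interpret the measurements one needs a formula for $K^*$ whose
error is controlled over the whole frequency range. Since little is known about
the positions of the cells, the formula should also require little of their
statistics.

Formulas for dilute media go back to Maxwell \cite{Max}. Pair corrections were
computed by Jeffrey \cite{Jef}, and a formal expansion to all orders was given by
Felderhof, Ford and Cohen \cite{FFC}. For identical planar cells of arbitrary
shape on a square lattice, Ammari, Garnier, Giovangigli, Jing and Seo
\cite[Theorem 2.2]{AGGJS} proved that
\begin{equation}\label{eq:old}
K^*=k_0\Big(I+fM\big(I-\tfrac f2M\big)^{-1}\Big)+o(f^2).
\end{equation}
Here $k_0$ is the background admittivity, $f$ the volume fraction and $M$ the
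membrane polarization tensor of one cell. They also homogenized randomly deformed
lattices (see also \cite{Jing}), for which they derived the first-order term
formally. For periodic media with resistive interfaces, convergent series in the
size of the inclusion were obtained in \cite{DM,DMP}.

More is known for random media without membranes. After work of Almog
\cite{Alm}, Duerinckx and Gloria \cite{DGcm} proved the first-order formula for
general stationary ergodic inclusions, with an optimal error that contains a
logarithm. Expansions to all orders are available for particular ways of diluting:
Bernoulli deletion \cite{DG16}, dilation \cite{Per}, and the Poisson process
\cite{DGp}. For general dilute configurations, the strongest higher-order results
that we know of concern the effective viscosity, and they assume decorrelation.
G\'erard-Varet \cite{GV} obtains the second-order formula, with error
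$O(f^{5/2})$, under decay conditions on the first five correlation functions.
Duerinckx and Gloria \cite{DGe} reach every order, with logarithmic corrections,
when periodic approximations converge at an algebraic rate. They deduce that rate
from algebraic $\alpha$-mixing.

In this paper we show that, for the admittivity, decorrelation is not needed at
any order. We prove the exact formula
\[
K^*=k_0\Big(I+S\big(I-\tfrac1dS\big)^{-1}\Big),
\]
where $S$ is the polarization tensor per unit volume of a large spherical
sample, and we expand $S$ as $S_1+S_2+\cdots$. The first term is the tensor $fM$
of \eqref{eq:old}. Suppose that the cells have size $\rho$, that their centres are
at least one unit apart, and that the $j$-point correlations are at most
$\lambda^j$ for $j\le 8(n+1)^2$. Then
\[
|S-S_1-\dots-S_n|\le C_n(\lambda\rho^d)^{n+1}\log^n(e/\lambda).
\]
The constant does not depend on the frequency, the shapes or the law of the
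suspension. The estimate covers small cells ($\rho\to0$), which is the regime of
\cite{AGGJS}, as well as rare cells ($\lambda\to0$), which may come within a
fraction of a diameter of one another. We show that it is optimal for every $n$.
For $n=1$ the need for the logarithm was found in \cite{DGe}.

As special cases, the error in \eqref{eq:old} is $O(f^3)$ uniformly in the
frequency, the square lattice may be replaced by any ergodic hard-core process
invariant under a quarter turn, and the formal random formula of \cite{AGGJS}
holds with error $O(f^2)$. The upper bounds also apply to ordinary conducting
inclusions (Remark \ref{rem:perfect}). Our result does not contain those of
\cite{DGcm,DGe}: their bounds keep track of each multi-point intensity
separately, and \cite{DGcm} allows overlapping inclusions.

Several ingredients of the proof are borrowed. The spherical sample is Maxwell's
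device. The splitting of cluster terms into irreducible pieces goes back to
\cite{FFC} and has a rigorous diagrammatic counterpart in \cite{DGe}.
Calder\'on--Zygmund estimates were used at second order in \cite{GV}. The use of
random deletion to prove that the coefficients converge comes from
\cite{DG16,DGe}. We also use random colouring, as in \cite{AYZ}, to remove the
constraint that the cells of a cluster be distinct. The main new step is
Proposition \ref{prop:chain}. There the interactions are split at a distance that
is a large power of $1/\lambda$. Shorter ones are summed absolutely, at the cost of a
logarithm each. Longer ones see only averaged densities, whose moments are
controlled by the upper bounds on the correlations alone.

The paper is organized as follows. Section \ref{sec:set} describes the model and
states the results. Section \ref{sec:ana} reduces the problem to a coercive system
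for the potential jumps. Section \ref{sec:hom} relates $K^*$ to large samples.
Section \ref{sec:fin} proves the expansion for finite samples. Section
\ref{sec:dil} deduces the expansion of $K^*$, treats the media of \cite{AGGJS} and
proves optimality. Section \ref{sec:con} contains concluding remarks, and two
technical lemmas are proved in the appendices.

\section{Problem settings and main results}\label{sec:set}

\subsection{Configurations of cells}

Fix $d\ge2$ and $\rho_0\in(0,1/2)$, and let $0<\rho\le\rho_0$. We write $B(x,r)$
for open balls and $B_r=B(0,r)$. A \emph{configuration} is a set $X\subset\R^d$ of
centres, together with a Lipschitz domain $D_x$ for each $x\in X$, such that
\begin{equation}\label{eq:hard}
|x-y|\ge1\quad(x\ne y),\qquad \overline{D_x}\subset B(x,\rho).
\end{equation}
The membrane of the cell $D_x$ is $\Gamma_x=\partial D_x$, with outward normal
$\nu$. In a random configuration, the cells are images of a fixed Lipschitz domain
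under measurable random $C^1$ diffeomorphisms. This convention serves only to make
the objects below measurable. The shapes may depend on each other and on the
centres in any way.

Divide $\R^d$ into a grid of half-open cubes of side $1/d$. Each cube contains at
most one centre.

\begin{defi}
Let $0<\lambda\le1$. A random configuration is \emph{$\lambda$-sparse to order
$m$} if, for all $j\le m$ and all distinct grid cubes $Q_1,\dots,Q_j$,
\[
\Pb(X\text{ meets each of }Q_1,\dots,Q_j)\le\lambda^j .
\]
\end{defi}

Every configuration is $1$-sparse to all orders. A configuration whose centres are
selected by any rule from a Poisson process of intensity $\lambda$ is
$\lambda$-sparse to all orders. So is the result of keeping each cell of an
arbitrary configuration independently with probability $\lambda$. We set
\[
\fb=\lambda\rho^d,\qquad L=\log(e/\lambda).
\]
The mean volume fraction is at most $C\fb$, and $\lambda L\le1$.

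Throughout, $C$ and $c$ denote positive constants that depend only on $d$,
$\rho_0$ and the order ($n$ or $k$) under consideration.

\subsection{Electrical model and polarization of groups of cells}

We use the model of \cite{AGGJS}. At frequency $\omega$, the admittivity is
$k_0=\sigma_0+i\omega\epsilon_0$ inside and outside the cells. A membrane of
thickness $\delta$ and admittivity $k_m=\sigma_m+i\omega\epsilon_m$ enters through
the parameter
\[
z=\delta k_0/k_m,\qquad \Re z>0 .
\]
All our estimates are uniform over this half-plane. The potential satisfies
\begin{equation}\label{eq:pde}
\Delta u=0\ \text{ off the membranes},\qquad
[\partial_\nu u]=0,\quad [u]=z\,\partial_\nu u\ \text{ on the membranes},
\end{equation}
where $[u]$ is the outer trace minus the inner trace. The symbol $\nabla$ always
denotes the gradient taken off the membranes. The weak form of \eqref{eq:pde} is
\begin{equation}\label{eq:weak}
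\int_{\R^d}\nabla u\cdot\nabla\bar v+\frac1z\sum_x\int_{\Gamma_x}[u][\bar v]=0
\end{equation}
for all compactly supported $v$ that are of class $H^1$ off the membranes.

Let $F\subset X$ be finite and $p\in\C^d$. Let $u$ solve \eqref{eq:pde} with only
the cells of $F$ present and with $\nabla u-p\in L^2(\R^d)$. The \emph{membrane
polarization tensor} of $F$ is defined by
\[
M(F)p=-\sum_{x\in F}\int_{\Gamma_x}[u]\,\nu,\qquad M(\emptyset)=0.
\]
For one cell this reads
\begin{equation}\label{eq:single}
M(\{x\})_{ij}=-z\int_{\Gamma_x}\nu_i\,(I+z\mathcal L_{\Gamma_x})^{-1}[\nu_j],
\end{equation}
where $\mathcal L_{\Gamma_x}$ is the normal derivative of the double layer
potential, as in \cite{AGGJS}. For finite $X$, put
\[
\widehat M(F)=\sum_{F'\subset F}(-1)^{|F\setminus F'|}M(F'),\qquad
M_k(X)=\sum_{F\subset X,\ |F|=k}\widehat M(F).
\]
Then $M(X)=\sum_{k\ge1}M_k(X)$ by inclusion--exclusion.

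\subsection{Main result for finite samples}

The first theorem assumes neither stationarity nor ergodicity.

\begin{thm}\label{thm:fin}
Let $n\ge1$ and $s\ge1$. Let $X\subset B_s$ be a random configuration that is
$\lambda$-sparse to order $8(n+1)^2$. Then
\[
\E|M_n(X)|\le Cs^d\,\fb^{\,n}L^{n-1},\qquad
\E\Big|M(X)-\sum_{k=1}^nM_k(X)\Big|\le Cs^d\,\fb^{\,n+1}L^{n}.
\]
\end{thm}

\subsection{Stationary ergodic setting}

Let $\R^d$ act measurably and ergodically on a probability space $(\cO,\Pb)$,
preserving $\Pb$. A random object is \emph{stationary} if this action translates
it. A \emph{suspension} is a stationary random configuration. Let $Y=[0,1)^d$.

A \emph{corrector} in the direction $p\in\C^d$ is a random function $w$ such that
$u(\xi)=p\cdot\xi+w(\xi)$ solves \eqref{eq:pde} almost surely, $\nabla w$ and $[w]$
are stationary, and
\begin{gather}
\E|\nabla w|^2+\E\sum_{x\in X\cap Y}\int_{\Gamma_x}|[w]|^2<\infty,\notag\\
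\E\nabla w+\E\sum_{x\in X\cap Y}\int_{\Gamma_x}[w]\,\nu=0.\label{eq:mean}
\end{gather}
Condition \eqref{eq:mean} says that the distributional gradient of $w$ has mean
zero. A corrector exists and is unique up to an additive constant (Proposition
\ref{prop:cor}). The effective admittivity is defined by
\[
K^*p=k_0(p+\E\nabla w).
\]
For the media considered in \cite{AGGJS}, this is the homogenized tensor of that
paper; see Subsection \ref{sub:special}.

\subsection{Main results for suspensions}

Write $X_s$ for the configuration of the cells whose centres lie in $B_s$.

\begin{thm}\label{thm:main}
Let $X$ be a suspension.
\begin{enumerate}
\item[{\upshape(i)}] As $s\to\infty$, $|B_s|^{-1}M(X_s)$ converges in $L^2(\cO)$
to a deterministic matrix $S$. The matrix $I-S/d$ is invertible, and
\begin{equation}\label{eq:maxwell}
K^*=k_0\Big(I+S\big(I-\tfrac1dS\big)^{-1}\Big).
\end{equation}
\item[{\upshape(ii)}] For each $k\ge1$, the limit
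$S_k=\lim_{s\to\infty}|B_s|^{-1}\E M_k(X_s)$ exists.
\item[{\upshape(iii)}] If $X$ is $\lambda$-sparse to order $8(n+1)^2$ and
$S^{(n)}=S_1+\dots+S_n$, then
\[
|S_n|\le C\fb^{\,n}L^{n-1},\qquad |S-S^{(n)}|\le C\fb^{\,n+1}L^n .
\]
If moreover $\fb\le c$, then
\begin{equation}\label{eq:new}
\Big|\frac{K^*}{k_0}-I-S^{(n)}\big(I-\tfrac1dS^{(n)}\big)^{-1}\Big|
\le C\fb^{\,n+1}L^n .
\end{equation}
\item[{\upshape(iv)}] There is $C_*=C_*(d,\rho_0)$ such that, if
$C_*\rho^d\le1/2$, then $|S_k|\le(C_*\rho^d)^k$ for all $k$, and
$S=\sum_{k\ge1}S_k$.
\end{enumerate}
\end{thm}

The bounds in (iii) cannot be improved at any order.

\begin{thm}\label{thm:sharp}
Let $n\ge1$, $0<\rho\le\rho_0$ and $z=\rho$. For every $\lambda\le c$ there is a
suspension of balls of radius $\rho/2$ that is $\lambda$-sparse to all orders, has
volume fraction between $c\fb$ and $C\fb$, and satisfies
\[
|S_{n+1}|\ge c\fb^{\,n+1}L^n,\qquad |S-S^{(n)}|\ge c\fb^{\,n+1}L^n .
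\]
\end{thm}

In particular, \eqref{eq:old} fails for general random suspensions. The next
result gives a condition under which the pair term can be dropped.

\begin{cor}\label{cor:sym}
Let $X$ be a suspension of identical cells $D_x=x+D$ that is $\lambda$-sparse to
order $72$, with $\fb\le c$. Assume that the law of the centres is invariant under
quarter turns in the coordinate planes. Then
\[
\Big|\frac{K^*}{k_0}-I-S_1\big(I-\tfrac1dS_1\big)^{-1}\Big|\le C\fb^{\,2}\rho^2,
\]
where $S_1$ is the intensity of $X$ times the polarization tensor of $D$.
\end{cor}

For $\lambda=1$ the sparseness assumption is automatic. For the square lattice,
the corollary is \eqref{eq:old} with error $O(f^3)$.

\section{Analysis of the problem}\label{sec:ana}

In this section $X$ is a finite deterministic configuration. Let
$\Pi=\nabla\Delta^{-1}\operatorname{div}$ be the orthogonal projection of
$L^2(\R^d)^d$ onto gradient fields. We use the following classical facts. Away
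from the origin, the kernel of $\Pi$ is
\[
T(v)=\frac{1}{d\,|B_1|\,|v|^d}\Big(I-d\,\frac{v\otimes v}{|v|^2}\Big).
\]
The operator $\Pi$ is bounded on $L^q(\R^d)^d$ for $1<q<\infty$
\cite[Chapter II]{Stein}. For a constant vector $p$, one has
$\Pi(\one_{B_s}p)=p/d$ in $B_s$.

\subsection{Existence and uniqueness of a solution}

Fix $\kappa=\kappa(\rho_0)>1$ with $\kappa\rho_0<1/2$. Given
$\varphi\in H^{1/2}(\Gamma_x)$, consider the functions
$v\in H^1(\R^d\setminus\Gamma_x)$ that vanish outside $B(x,\kappa\rho)$ and satisfy
$[v]=\varphi$. Let $P_x\varphi=\nabla v$ for the one that minimizes
$\|\nabla v\|_{L^2}$. The map $P_x$ is linear. Let $\cH_x$ be $H^{1/2}(\Gamma_x)$
with the equivalent Hilbert norm
\[
\|\varphi\|^2=\|P_x\varphi\|_{L^2(\R^d)}^2+|z|^{-1}\|\varphi\|_{L^2(\Gamma_x)}^2 .
\]
This choice of norm makes the constants independent of the shapes and of $z$.

If $w\in H^1(B(x,\kappa\rho)\setminus\Gamma_x)$ has jump $\varphi$, then
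\begin{equation}\label{eq:local}
\|P_x\varphi\|_{L^2}\le C\|\nabla w\|_{L^2(B(x,\kappa\rho))}.
\end{equation}
Indeed, subtract from $w$ its mean over the annulus $\rho<|\xi-x|<\kappa\rho$.
Multiply by a cut-off that equals $1$ on $B(x,\rho)$, vanishes outside
$B(x,\kappa\rho)$ and has gradient at most $C/\rho$. The product is a competitor in
the definition of $P_x\varphi$, and the Poincar\'e inequality on the annulus gives
\eqref{eq:local}.

On $\cH=\bigoplus_{x\in X}\cH_x$, define
\[
P\varphi=\sum_xP_x\varphi_x,\qquad
\langle\cZ\varphi,\psi\rangle=\frac1z\sum_x\int_{\Gamma_x}\varphi_x\bar\psi_x,\qquad
A=P^*(I-\Pi)P+\cZ .
\]
The operator $P_x^*$ makes sense on locally square integrable fields. We may
therefore define $b:\C^d\to\cH$ by $(bp)_x=b_xp=P_x^*p$. The divergence theorem and
the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:b}
b_x^*\varphi=\int P_x\varphi=-\int_{\Gamma_x}\varphi\,\nu,\qquad
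\|P_x\varphi\|_{L^1}\le C\rho^{d/2}\|\varphi\|,\qquad \|b_x\|\le C\rho^{d/2}.
\end{equation}

\begin{prop}\label{prop:coer}
Let $\gamma=e^{i(\arg z)/2}$. There is $c_0=c_0(d,\rho_0)>0$ such that
\begin{equation}\label{eq:coer}
\|A\|\le1,\qquad \Re\big(\gamma\langle A\varphi,\varphi\rangle\big)\ge c_0\|\varphi\|^2 .
\end{equation}
For $F\subset X$, let $G(F)$ be the inverse of the block $(A_{xy})_{x,y\in F}$,
extended by zero. Then $\|G(F)\|\le1/c_0$, the problem defining $M(F)$ has a unique
solution up to a constant, and
\begin{equation}\label{eq:M}
M(F)=-b^*G(F)\,b .
\end{equation}
\end{prop}

\begin{proof}
The fields $P_x\varphi_x$ have disjoint supports, so $\|A\|\le1$. The field
$(I-\Pi)P\varphi$ is the gradient of a function with jumps $\varphi$. Summing the
squares of \eqref{eq:local} gives $\|P\varphi\|\le C\|(I-\Pi)P\varphi\|$. Since
\[
\Re\big(\gamma\langle A\varphi,\varphi\rangle\big)=\cos\frac{\arg z}2\,
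\Big(\|(I-\Pi)P\varphi\|^2+|z|^{-1}\sum_x\|\varphi_x\|^2_{L^2(\Gamma_x)}\Big),
\]
we obtain \eqref{eq:coer}. The Lax--Milgram theorem gives the bound on $G(F)$.

For the last assertions we may take $F=X$. Let $u$ have jumps $\varphi$, with
$\nabla u-p\in L^2$. Then $\nabla u-p-P\varphi$ lies in the range of $\Pi$. Equation
\eqref{eq:weak} for test functions without jumps says that $\Pi(\nabla u-p)=0$,
that is, $\nabla u=p+(I-\Pi)P\varphi$. Given this, \eqref{eq:weak} for the
minimizers that define the $P_x$ says that $A\varphi=-bp$. These two kinds of test
functions span all of them. Hence the problem is equivalent to $A\varphi=-bp$, and
\eqref{eq:M} follows from \eqref{eq:b}.
\end{proof}

\subsection{Interaction estimates}

Write $A=A_0-W$, where $A_0$ is block diagonal, $W_{xx}=0$, and
$W_{xy}=P_x^*\Pi P_y$ for $x\ne y$. Put $G_0=A_0^{-1}$, so that $\|G_0\|\le1/c_0$.
For a pair $e=\{x,y\}$, set $\vartheta_e=(\rho/|x-y|)^d$. By \eqref{eq:b} and the
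inequality $2\kappa\rho_0<1$,
\begin{equation}\label{eq:Wxy}
\|W_{xy}\|\le C\vartheta_{\{x,y\}},\qquad
\|W_{xy}-b_xT(x-y)b_y^*\|\le C\frac{\rho}{|x-y|}\,\vartheta_{\{x,y\}} .
\end{equation}

Let $\cA_r$ be convolution with $|B_r|^{-1}\one_{B_r}$. It is self-adjoint and
commutes with $\Pi$. The field $\Pi g$ is harmonic off the support of $g$. The mean
value property therefore gives
\begin{equation}\label{eq:mvp}
W_{xy}=P_x^*\cA_r\Pi\cA_rP_y\qquad\text{if }|x-y|>2r+2\kappa\rho .
\end{equation}
Take $r=(1-2\kappa\rho_0)/3$. Then \eqref{eq:mvp} holds for all $x\ne y$. The fields
$\cA_rP_x\varphi_x$ have disjoint supports and $L^2$ norms at most
$C\rho^{d/2}\|\varphi_x\|$. Thus $W$ is the off-diagonal part of an operator of norm
at most $C\rho^d$, and
\begin{equation}\label{eq:W}
\|W\|\le C\rho^d .
\end{equation}

\subsection{Irreducible clusters}

Let $\widehat G(F)=\sum_{F'\subset F}(-1)^{|F\setminus F'|}G(F')$, so that
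$\widehat M(F)=-b^*\widehat G(F)b$. For nonempty $F$, define $\Sigma(F)$ by induction
on $|F|$ through
\begin{equation}\label{eq:dyson}
\widehat G(F)=\sum_{(F_1,\dots,F_m)}\Sigma(F_1)\,W\,\Sigma(F_2)\cdots W\,\Sigma(F_m).
\end{equation}
The sum runs over the ordered partitions of $F$ into $m\ge1$ nonempty sets. The
block $\Sigma(F)_{xy}$ vanishes unless $x,y\in F$, and $\Sigma(\{x\})=G(\{x\})$. Put
\[
\Theta(F)=\sum_{\mathsf t}\prod_{e\in\mathsf t}\vartheta_e,
\]
where $\mathsf t$ runs over the trees with vertex set $F$. In particular
$\Theta(\{x\})=1$.

The operator $\Sigma(F)$ decays faster than a tree, by one factor. The following
lemma, proved in Appendix \ref{app:irr}, does not require $W$ to be small.

\begin{lem}\label{lem:irr}
If $|F|=k\ge2$, then $\|\Sigma(F)\|\le C(\rho/\diam F)^d\,\Theta(F)$.
\end{lem}

By separation, $\sum_{0<|y-x|\le r}|x-y|^{-d}\le C\log(2r)$ for $r\ge1$. Summing
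over the leaves of a tree one at a time, we obtain, for $j\le k$,
\begin{equation}\label{eq:tree}
\sum_{F\ni x,\ |F|=j,\ \diam F\le r}\Theta(F)\le C\big(\rho^d\log(2r)\big)^{j-1}.
\end{equation}
Now split the diameters dyadically and use Lemma \ref{lem:irr}. Since $d\ge2$, we
get, for $R\ge1$,
\begin{equation}\label{eq:schur}
\sum_{F\ni x,\ |F|=j}\|\Sigma(F)\|\le C\rho^{d(j-1)},\qquad
\sum_{\substack{F\ni x,\ |F|=j\\ \diam F>R}}\|\Sigma(F)\|\le \frac CR\,\rho^{d(j-1)}.
\end{equation}

\section{Homogenization}\label{sec:hom}

In this section $X$ is a suspension. We construct the corrector and prove Theorem
\ref{thm:main}(i).

\subsection{The corrector}

We use the Weyl decomposition \cite[Chapter 7]{JKO}. A stationary square integrable
field is the orthogonal sum of its mean, a mean-zero curl-free field and a
mean-zero divergence-free field. Let $\Pi_\st$ be the projection onto the second
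component. By the spectral theorem for the translation group, the fields $\nabla h$
are dense in the second space and the fields $\operatorname{div}\Psi$ are dense in
the third. Here $h$ is scalar, $\Psi$ is skew-symmetric, and both are stationary and
square integrable together with their first derivatives.

Let $\cH_\st$ be the Hilbert space of stationary families
$(\varphi_x)_{x\in X}$ with squared norm $\E\sum_{x\in X\cap Y}\|\varphi_x\|^2$. The
map $P$ sends $\cH_\st$ to stationary square integrable fields. By stationarity, its
adjoint is $g\mapsto(P_x^*g)_x$.

\begin{prop}\label{prop:cor}
For each $p$ there is a corrector, unique up to an additive constant. Its jumps
$\varphi$ and the field $J=P\varphi$ satisfy
\begin{equation}\label{eq:cor}
P^*(p+J-\Pi_\st J)+\cZ\varphi=0,\qquad K^*p=k_0(p+\E J).
\end{equation}
\end{prop}

\begin{proof}
For $\varphi\in\cH_\st$, the field $(I-\Pi_\st)P\varphi$ is almost surely the
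gradient of a function with jumps $\varphi$. Hence \eqref{eq:local} shows, as before,
that $P^*(I-\Pi_\st)P+\cZ$ satisfies \eqref{eq:coer} on $\cH_\st$. The first equation
in \eqref{eq:cor} therefore has a unique solution $\varphi$. The function $w$ with
jumps $\varphi$ and $\nabla w=J-\Pi_\st J$ gives a solution of \eqref{eq:weak}, as in
Proposition \ref{prop:coer}. Since $\E\nabla w=\E J$, condition \eqref{eq:mean}
follows from \eqref{eq:b}, and $K^*p$ is as stated.

Conversely, let $w$ be a corrector. Its jumps $\varphi$ belong to $\cH_\st$ by
\eqref{eq:local}. The field $\nabla w-P\varphi$ is curl-free and, by \eqref{eq:mean},
has mean zero. The field $\nabla w$ is divergence-free. Thus
$\nabla w=(I-\Pi_\st)P\varphi$, and \eqref{eq:weak} gives the first equation in
\eqref{eq:cor}.
\end{proof}

\subsection{Convergence of large samples}

\begin{lem}\label{lem:ball}
For every stationary square integrable field $J$,
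\[
\E\int_{B_s}\big|\Pi(\one_{B_s}J)-\Pi_\st J-\tfrac1d\E J\big|^2=o(s^d)\qquad(s\to\infty).
\]
\end{lem}

\begin{proof}
The left side is at most $Cs^d\E|J|^2$. It is therefore enough to treat constants,
fields $\nabla h$ and fields $\operatorname{div}\Psi$. For constants the integrand
vanishes. Let $\chi$ be a cut-off with bounded gradient, equal to $1$ on $B_s$ and
to $0$ outside $B_{s+1}$. Then $\one_{B_s}\nabla h-\nabla(\chi h)$ and
$\one_{B_s}\operatorname{div}\Psi-\operatorname{div}(\chi\Psi)$ have expected squared
$L^2$ norms $O(s^{d-1})$. It remains to note that
$\Pi\nabla(\chi h)=\nabla(\chi h)$ and $\Pi\operatorname{div}(\chi\Psi)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Put $H=K^*/k_0-I$. Let $\varphi$ and $J$ be as in \eqref{eq:cor}, so that $\E J=Hp$,
and put $p'=p+Hp/d$. Let $\varphi^s$ be the restriction of $\varphi$ to $X_s$, and
$J_s=P\varphi^s$. Let $A$ and $b$ be the operators of the finite configuration
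$X_s$. For $x\in X_s$ we have $P_x^*J_s=P_x^*J$, so \eqref{eq:cor} gives
\[
(A\varphi^s+bp')_x=P_x^*\big(\Pi_\st J+\tfrac1d\E J-\Pi J_s\big).
\]
The field $J_s-\one_{B_{s+1}}J$ is supported in $B_{s+1}\setminus B_{s-1}$ and is
bounded there by $|J|$. Lemma \ref{lem:ball}, applied in $B_{s+1}$, therefore gives
$\E\|A\varphi^s+bp'\|^2=o(s^d)$. Since $\|b\|\le Cs^{d/2}$, the vector
\[
M(X_s)p'-b^*\varphi^s=-b^*A^{-1}(A\varphi^s+bp')
\]
is $o(s^d)$ in $L^2(\cO)$. By the mean ergodic theorem,
$|B_s|^{-1}b^*\varphi^s=|B_s|^{-1}\int J_s$ tends to $Hp$. Hence
\[
|B_s|^{-1}M(X_s)\,(I+H/d)\longrightarrow H\quad\text{in }L^2(\cO).
\]
If $(I+H/d)p=0$, this gives $Hp=0$ and then $p=0$. So $I+H/d$ is invertible, and
$|B_s|^{-1}M(X_s)$ tends to $S=H(I+H/d)^{-1}$. Finally, $I-S/d=(I+H/d)^{-1}$, which
gives \eqref{eq:maxwell}.
\end{proof}

\section{Polarization of a dilute sample}\label{sec:fin}

In this section we prove Theorem \ref{thm:fin}. Thus $X\subset B_s$ is random and
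$s\ge1$. We fix a unit vector $p\in\C^d$.

\subsection{Estimate of a chain of clusters}

Fix $k\ge1$, and assume in this subsection that $X$ is $\lambda$-sparse to order
$2k^2$. Set
\[
R=\lambda^{-k^2},\qquad \Lambda_j=(\rho^dL)^{j-1}.
\]
For $j\le k$, $x\in X$ and $\xi\in\R^d$, define
\[
h_j(x)=\sum_{F\ni x,\ |F|=j,\ \diam F\le4kR}\Theta(F),\qquad
\mu_j(\xi)=R^{-d}\sum_{x\in X\cap B(\xi,2R)}h_j(x).
\]
The next lemma is proved in Appendix \ref{app:mom}.

\begin{lem}\label{lem:mom}
For all integers $1\le j\le k$ and $1\le Q\le2k$,
\[
h_j(x)\le C\Lambda_j,\qquad \E\sum_{x\in X}h_j(x)\le Cs^d\lambda^j\Lambda_j,\qquad
\E\,\mu_j(\xi)^Q\le C(\lambda^j\Lambda_j)^Q .
\]
\end{lem}

Suppose that each point of $X$ is given, in any measurable way, a colour in
$\{1,\dots,k\}$. For a nonempty set $I$ of colours, let $\Sigma_I$ be the sum of
$\Sigma(F)$ over the sets $F\subset X$ that consist of exactly one point of each
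colour in $I$.

\begin{prop}\label{prop:chain}
Let $(I_1,\dots,I_m)$ be an ordered partition of $\{1,\dots,k\}$, and let
\[
v=\Sigma_{I_1}W\Sigma_{I_2}\cdots W\Sigma_{I_m}bp .
\]
Then, for $r=1$ and $r=2$,
\begin{equation}\label{eq:chain}
\E\sum_{x\in X}\|v_x\|^r\le Cs^d\lambda^k\big(\rho^{d/2}\Lambda_k\big)^r .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: Removal of large irreducible clusters.}
Let $\Sigma_I'$ be the part of $\Sigma_I$ that comes from sets of diameter at most
$R$. The Schur test and \eqref{eq:schur} give
\[
\|\Sigma_I\|+\|\Sigma_I'\|\le C\rho^{d(|I|-1)},\qquad
\|\Sigma_I-\Sigma_I'\|\le CR^{-1}\rho^{d(|I|-1)}.
\]
Let $v'$ be defined like $v$, with $\Sigma'$ in place of $\Sigma$. By \eqref{eq:W}
and \eqref{eq:b},
\[
\|v-v'\|\le CR^{-1}\rho^{d(k-1)}\rho^{d/2}|X|^{1/2}.
\]
For $r=1,2$ this implies
$\sum_x\|v_x-v_x'\|^r\le C|X|(R^{-1}\rho^{d/2}\Lambda_k)^r$. Since $|X|\le Cs^d$ and
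$R^{-1}\le\lambda^k$, it suffices to prove \eqref{eq:chain} for $v'$.

\smallskip
\emph{Step 2: Near and far interactions.}
Put $V=P^*\cA_R\Pi\cA_RP$ if $s>R$, and $V=0$ if $s\le R$. Let
$N_{xy}=W_{xy}-V_{xy}$ for $x\ne y$, and $N_{xx}=0$. Since
$\|\cA_RP_x\|\le C\rho^{d/2}R^{-d/2}$, we have $\|V_{xy}\|\le C\rho^dR^{-d}$. With
\eqref{eq:Wxy} and \eqref{eq:mvp}, this gives
\begin{equation}\label{eq:N}
\|N_{xy}\|\le C\vartheta_{\{x,y\}}\one_{|x-y|\le3R}.
\end{equation}
If $s\le R$, \eqref{eq:N} holds because all distances are at most $2R$.

Consecutive factors $\Sigma'$ in $v'$ act on different colours, so the diagonal
blocks of an operator placed between them do not contribute. We may thus replace
each $W$ by $V+N$. After expanding, $v'$ is a sum of at most $2^{m-1}$ vectors
\[
\psi=U_1VU_2\cdots VU_q\,bp ,
\]
where each $U_a$ is a product $\Sigma'N\Sigma'\cdots N\Sigma'$. Let $k_a$ be the
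number of colours used by $U_a$. Then $k_1+\dots+k_q=k$.

A term of $U_a$ is indexed by disjoint sets of diameter at most $R$, joined
consecutively by edges of length at most $3R$. Their union $F$ has $k_a$ points and
diameter at most $4kR$. Trees on the individual sets, together with the joining
edges, form a tree on $F$. Each $F$ arises in at most $C$ ways. Lemma \ref{lem:irr}
and \eqref{eq:N} therefore give
\begin{equation}\label{eq:U}
\sum_y\|(U_a)_{xy}\|\le Ch_{k_a}(x),\qquad (U_a)_{xy}=0\ \text{ if }|x-y|>4kR .
\end{equation}
If $q=1$, then $\|\psi_x\|\le C\rho^{d/2}h_k(x)$, and \eqref{eq:chain} for $\psi$
follows from the first two bounds of Lemma \ref{lem:mom}. From now on $q\ge2$, so we
may assume $s>R$.

\smallskip
\emph{Step 3: Passage to averaged densities.}
For a field $g$, write $\widetilde g=\cA_{8kR}|g|$. If $|x-\xi|<2R$ and
$|y-x|\le4kR$, then $B(y,R+\frac12)\subset B(\xi,8kR)$. By \eqref{eq:b}, it follows
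that $\|P_y^*\cA_Rg\|\le C\rho^{d/2}\widetilde g(\xi)$. Hence, by \eqref{eq:U},
\begin{equation}\label{eq:point}
\|(U_aP^*\cA_Rg)_x\|\le C\rho^{d/2}h_{k_a}(x)\,\widetilde g(\xi)
\qquad\text{if }|x-\xi|<2R .
\end{equation}
Also,
$|\cA_RP\varphi(\xi)|\le C\rho^{d/2}R^{-d}\sum_{x\in X\cap B(\xi,2R)}\|\varphi_x\|$.
The operator $\cT_a=\cA_RPU_aP^*\cA_R$ thus satisfies
\begin{equation}\label{eq:T}
|\cT_ag|\le C\rho^d\mu_{k_a}\,\widetilde g .
\end{equation}
Since $\cA_Rp=p$, we have
\[
\psi=U_1P^*\cA_Rg,\qquad g=\Pi\cT_2\,\Pi\cT_3\cdots\Pi\cT_q\,p .
\]

\smallskip
\emph{Step 4: The far interactions.}
Let $Q=r(q-1)+1\le2k$, and let $\|\cdot\|_t$ be the norm of $L^t(\cO\times\R^d)$.
The function $\mu_j$ vanishes outside $B_{3s}$. By Lemma \ref{lem:mom},
\[
\|\mu_j\|_Q\le Cs^{d/Q}\lambda^j\Lambda_j .
\]
The exponents $Q,Q/2,\dots,Q/(q-1)$ all lie in $(1,\infty)$, so $\Pi$ is bounded
for each of them. Moreover $\|\widetilde g\|_t\le\|g\|_t$. Applying \eqref{eq:T} and
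H\"older's inequality from right to left, we find
\[
\|g\|_{Q/(q-1)}\le C\prod_{a=2}^q\rho^d\|\mu_{k_a}\|_Q .
\]
Now raise \eqref{eq:point} with $a=1$ to the power $r$, average over
$\xi\in B(x,2R)$ and sum over $x$. Using $h_{k_1}\le C\Lambda_{k_1}$, we get
\[
\sum_x\|\psi_x\|^r\le C\rho^{dr/2}\Lambda_{k_1}^{r-1}\int_{\R^d}\mu_{k_1}\,\widetilde g^{\,r}.
\]
Since $1/Q+r(q-1)/Q=1$, H\"older's inequality gives
\[
\E\sum_x\|\psi_x\|^r\le Cs^d\rho^{dr/2}\lambda^{k_1}\Lambda_{k_1}^r
\prod_{a=2}^q\big(\rho^d\lambda^{k_a}\Lambda_{k_a}\big)^r .
\]
The power of $\lambda$ is at least $k$, and
$\Lambda_{k_1}\prod_{a\ge2}\rho^d\Lambda_{k_a}=\rho^{d(k-1)}L^{k-q}\le\Lambda_k$.
This proves \eqref{eq:chain}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fin}}

\emph{Step 1: The coefficients.}
Let $k\le2n+2$, so that $2k^2\le8(n+1)^2$. Colour the points independently and
uniformly with $k$ colours, and let $\E_{\rm col}$ be the average over the colours. A
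given set of $k$ points receives all colours with probability $k!/k^k$. Hence
\eqref{eq:dyson} gives
\[
M_k(X)p=-\frac{k^k}{k!}\,\E_{\rm col}\sum_{(I_1,\dots,I_m)}
b^*\Sigma_{I_1}W\cdots W\Sigma_{I_m}bp ,
\]
where the sum is over the ordered partitions of $\{1,\dots,k\}$. Since
$|b^*v|\le C\rho^{d/2}\sum_x\|v_x\|$, Proposition \ref{prop:chain} with $r=1$ yields
\begin{equation}\label{eq:Mk}
\E|M_k(X)|\le Cs^d\fb^{\,k}L^{k-1}\qquad(k\le2n+2).
\end{equation}

\emph{Step 2: The residual.}
Let $l=2n+1$, and put
\[
\phi=\sum_{|F|\le l}\widehat G(F)bp,\qquad \mathsf r=A\phi-bp .
\]
If $x\in F'$, then $(AG(F')bp)_x=b_xp$. For $x\notin F$ it follows that
\[
\big(A\widehat G(F\cup\{x\})bp\big)_x=\one_{F=\emptyset}\,b_xp-\big(A\widehat G(F)bp\big)_x .
\]
So in $(A\phi)_x$ the terms $F$ and $F\cup\{x\}$ cancel for $1\le|F|<l$, and
\[
\mathsf r_x=-\sum_{F\not\ni x,\ |F|=l}\big(W\widehat G(F)bp\big)_x .
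\]
Use $k=l+1$ colours. The probability that $x$ has colour $1$ and that $F$ receives
all the other colours is $l!/k^k$. Therefore
\[
G_0\mathsf r=-\frac{k^k}{l!}\,\E_{\rm col}\sum_{(I_2,\dots,I_m)}
\Sigma_{\{1\}}W\Sigma_{I_2}\cdots W\Sigma_{I_m}bp ,
\]
where the sum is over the ordered partitions of $\{2,\dots,k\}$. We have
$\|A_0\|\le1$. Jensen's inequality and Proposition \ref{prop:chain} with $r=2$ give
\[
\E\|\mathsf r\|^2\le Cs^d\lambda^{l+1}\rho^d(\rho^dL)^{2l}.
\]

\emph{Step 3: Conclusion.}
By \eqref{eq:M}, $M(X)p-\sum_{k\le l}M_k(X)p=b^*A^{-1}\mathsf r$. Also,
$\E\|b\|^2\le C\rho^d\E|X|\le Cs^d\fb$. By the Cauchy--Schwarz inequality,
\[
\E\Big|M(X)-\sum_{k\le l}M_k(X)\Big|
\le Cs^d\fb\,\lambda^{n+1/2}(\rho^dL)^{2n+1}\le Cs^d\fb^{\,n+1},
\]
because $\lambda^{1/2}L^{2n+1}\le C$. By \eqref{eq:Mk} and $\fb L\le1$, the terms with
$n<k\le l$ contribute at most $Cs^d\fb^{\,n+1}L^n$. This completes the proof. \qed

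\section{Effective admittivity of a dilute suspension}\label{sec:dil}

\subsection{End of the proof of Theorem \ref{thm:main}}

For $0<t\le1$, let $X^t$ be obtained by keeping each cell of $X$ independently with
probability $t$. Independent marking of an ergodic point process preserves
ergodicity, so $X^t$ is again a suspension. It is $t$-sparse to all orders.

\begin{proof}[Proof of {\upshape(ii)}]
Put $a_k(s)=|B_s|^{-1}\E M_k(X_s)$. By Theorem \ref{thm:fin} with $\lambda=1$, each
$a_k$ is bounded for $s\ge1$. A set of $k$ cells survives with probability $t^k$.
Theorem \ref{thm:fin}, applied to $X^t_s$, therefore gives
\[
\Big||B_s|^{-1}\E M(X^t_s)-\sum_{k\le n}t^ka_k(s)\Big|\le Ct^{n+1}\log^n(e/t).
\]
By (i), the first term has a limit as $s\to\infty$. If $(a_k')_{k\le n}$ and
$(a_k'')_{k\le n}$ are two limit points of $(a_k(s))_{k\le n}$, it follows that
$\sum_{k\le n}t^k(a_k'-a_k'')=o(t^n)$ as $t\to0$. Hence the two limit points are
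equal.
\end{proof}

\begin{proof}[Proof of {\upshape(iii)}]
Apply Theorem \ref{thm:fin} to $X_s$, divide by $|B_s|$ and let $s\to\infty$. This
gives the bounds on $S_n$ and $S-S^{(n)}$. In particular $|S|+|S^{(n)}|\le C\fb$.
The map $S\mapsto S(I-S/d)^{-1}$ is Lipschitz near $0$, so \eqref{eq:new} follows
from \eqref{eq:maxwell}.
\end{proof}

\begin{proof}[Proof of {\upshape(iv)}]
Fix a realization of $X_s$. By \eqref{eq:W}, $\|G_0W\|\le\epsilon:=C_1\rho^d$, where
$C_1=C_1(d,\rho_0)$. Assume that $7\epsilon\le1/2$. Let $\pi$ be the projection of
$\cH$ onto the cells of $X_s^t$. Then
$G(X_s^t)=\sum_{j\ge0}(\pi G_0W)^j\pi G_0$. Averaging over the deletions gives
\[
\sum_{k\ge1}t^kM_k(X_s)=\sum_{j\ge0}q_j(t),
\]
where $q_j$ is a matrix polynomial of degree at most $j+1$, bounded on $[0,1]$ by
$C\|b\|^2\epsilon^j$.

By the Bernstein--Walsh inequality, a polynomial of degree $m$ that is bounded by
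$1$ on $[0,1]$ is bounded by $7^m$ on the complex unit disc. So the series converges
uniformly on that disc. Only the indices $j\ge k-1$ contribute to the coefficient of
$t^k$, and Cauchy's estimate gives
\[
|M_k(X_s)|\le C\|b\|^2(7\epsilon)^{k-1}\le Cs^d\rho^d(7\epsilon)^{k-1},
\]
with $C$ independent of $k$. Take expectations in $M(X_s)=\sum_kM_k(X_s)$ and divide
by $|B_s|$. Dominated convergence proves (iv), for a suitable $C_*\ge7C_1$.
\end{proof}

\begin{rem}\label{rem:perfect}
Theorems \ref{thm:fin} and \ref{thm:main} also hold for ordinary inclusions of
conductivity $\sigma\in(0,\infty)\setminus\{1\}$ in a background of conductivity
$k_0=1$, with constants depending on $\sigma$. In that case
$M(F)p=(\sigma-1)\sum_{x\in F}\int_{D_x}\nabla u$. Take $\cH_x=L^2(D_x)^d$, let $P_x$
be extension by zero, and let $\cZ=\sigma/(1-\sigma)$. The unknown is
$\varphi=(\sigma-1)\nabla u$ in the inclusions, and it solves $A\varphi=-bp$ with
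$A=(1-\sigma)^{-1}-P^*\Pi P$. This operator is bounded, and it is coercive in the
sense of \eqref{eq:coer} with $\gamma=\operatorname{sign}(1-\sigma)$. The same is true
with $\Pi_\st$ in place of $\Pi$, and the usual corrector satisfies \eqref{eq:cor}.
The rest of the proofs uses only these facts, the supports of the $P_x$, the
identity $b_x^*\varphi=\int P_x\varphi$ and the two bounds in \eqref{eq:b}.
\end{rem}

\subsection{Symmetric, periodic and randomly deformed suspensions}\label{sub:special}

\begin{proof}[Proof of Corollary \ref{cor:sym}]
Let $M_D$ be the polarization tensor of $D$, let $x\ne y$, and put $v=x-y$. By
\eqref{eq:dyson} and Lemma \ref{lem:irr},
\[
\widehat M(\{x,y\})=-\iint\alpha(\xi)\big(T(v+\xi-\xi')+T(-v+\xi-\xi')\big)\alpha'(\xi')\,d\xi\,d\xi'
+O(\rho^{3d}|v|^{-2d}).
\]
Here $\alpha$ and $\alpha'$ are the matrix-valued kernels of $b_x^*A_{xx}^{-1}P_x^*$ and
$P_xA_{xx}^{-1}b_x$, translated to the origin. They do not depend on $x$, because
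the cells are identical. They vanish outside $B_{\kappa\rho}$, have $L^1$ norms at
most $C\rho^d$, and both have integral $-M_D$.

Since $T$ is even, the first-order Taylor terms in $\xi-\xi'$ cancel. As $d\ge2$, we
obtain
\[
\widehat M(\{x,y\})=-2M_DT(v)M_D+O(\rho^{2d+2}|v|^{-d-2}).
\]
The matrix $\E\sum_{\{x,y\}\subset X_s}T(x-y)$ is symmetric and commutes with all
quarter turns, so it is a multiple of $I$. Its trace is zero, so it vanishes. By
sparseness, $\E\sum_{\{x,y\}\subset X_s}|x-y|^{-d-2}\le Cs^d\lambda^2$. Thus
$|S_2|\le C\fb^{\,2}\rho^2$. Theorem \ref{thm:main}(iii) with $n=2$ and the inequality
$\fb L^2\le C\rho^2$ give $|S-S_1|\le C\fb^{\,2}\rho^2$. We conclude by
\eqref{eq:maxwell}.
\end{proof}

We now turn to the two media of \cite{AGGJS}, where $d=2$. The reference cell is a
fixed shape of unit area scaled by $\rho$, and the membrane is scaled with it. In
the notation of that paper, this means $z=\rho\beta k_0$. By \eqref{eq:single} and
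scaling, the tensor of one cell is $\rho^2M$, where $M$ is the tensor defined there.
The conditions \eqref{eq:hard} hold for small $\rho$, after a fixed change of the unit
of length and of the radius. In the next two paragraphs the constants depend on this
change. The convention for $K^*$ in \cite{AGGJS} is the transpose of ours. This makes
no difference, since $M(F)$ is symmetric by reciprocity, and hence so is $K^*$.

\emph{Periodic media.} Translate the lattice by a uniform random vector of $Y$. The
result is a suspension, and the solution of the periodic cell problem is its
corrector. Here $f=\rho^2$ and $S_1=fM$. Corollary \ref{cor:sym} with $\lambda=1$
gives, uniformly in the frequency,
\[
K^*=k_0\Big(I+fM\big(I-\tfrac f2M\big)^{-1}+O(f^3)\Big).
\]

\emph{Randomly deformed media.} Here the periodic medium is deformed by a uniformly
bi-Lipschitz random map $\Phi(\cdot,o)$, $o\in\cO$. Its gradient is stationary under an
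ergodic action $(\tau_j)_{j\in\Z^2}$. Let $\varrho^{-1}=\E\int_Y\det\nabla\Phi$. Give
$\cO\times Y$ the probability measure $\varrho\det\nabla\Phi(y,o)\,d\Pb(o)\,dy$, and
translate the medium by $-\Phi(y,o)$. Let $\xi\in\R^2$ act by
\[
(o,y)\mapsto(\tau_jo,y'),\qquad\text{where }\ \Phi(j+y',o)=\Phi(y,o)+\xi,\quad j\in\Z^2,\ y'\in Y .
\]
This action preserves the measure, by the change of variables formula. It is ergodic,
because an invariant function is independent of $y$ and invariant under the $\tau_j$.
We obtain a suspension of intensity $\varrho$. The corrector constructed in
\cite[Section 7.1]{AGGJS} is a corrector in our sense, condition \eqref{eq:mean} being
the identity established at the start of \cite[Section 7.3]{AGGJS}. So the two
effective tensors agree. Here $S_1=\varrho\rho^2\,\E M$, and Theorem \ref{thm:main}
with $\lambda=1$ gives
\[
K^*=k_0\big(I+\varrho\rho^2\,\E M+O(\rho^4)\big).
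\]
This justifies the single-cell approximation of \cite[Section 7.3]{AGGJS}. For both
media, Theorem \ref{thm:main}(iv) gives a convergent series when $\rho$ is small.

\subsection{Optimality: proof of Theorem \ref{thm:sharp}}

Put $k=n+1$. For a ball of radius $\rho/2$ and $z=\rho$, the operator $A_{xx}$ is
positive definite. By symmetry and scaling, $b_x^*A_{xx}^{-1}b_x=a\rho^dI$ with
$a=a(d)>0$.

\smallskip
\emph{Step 1: One nearly aligned group.}
The matrix $T(\pm e_1)$ is diagonal, and its $(1,1)$ entry is negative. By continuity,
there is a convex circular cone $\mathcal V$ around $e_1$, of half-angle less than
$\pi/4$, such that
\begin{equation}\label{eq:cone}
(-1)^{k-1}\big(T(v_1)\cdots T(v_{k-1})\big)_{11}\ge c\prod_j|v_j|^{-d}
\qquad\text{for all }v_j\in\pm\mathcal V\setminus\{0\}.
\end{equation}
Let $F=\{x_1,\dots,x_k\}$, where the increments $v_j=x_{j+1}-x_j$ lie in $\mathcal V$
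and have length at least $r_1\ge2$. All differences of points of $F$ lie in
$\pm\mathcal V$. Each is at least as long as every increment between its endpoints.
So the path $x_1,\dots,x_k$ is a minimal spanning tree, and
$\Theta(F)\le C\prod_j(\rho/|v_j|)^d$.

Insert \eqref{eq:dyson} into $\widehat M(F)=-b^*\widehat G(F)b$. By Lemma \ref{lem:irr},
the partitions that contain a set of two or more points contribute
$O(r_1^{-d}\rho^d\Theta(F))$. For the partitions into single points, use
\eqref{eq:Wxy}. This gives
\[
\widehat M(F)=-(a\rho^d)^k\sum_{(y_1,\dots,y_k)}T(y_1-y_2)\cdots T(y_{k-1}-y_k)
+O\big(r_1^{-1}\rho^d\Theta(F)\big),
\]
where the sum is over the orderings of $F$. By \eqref{eq:cone}, the $(1,1)$ entries of
all terms in the sum have the same sign. We can therefore fix $r_1$, depending only on
$d$, $\rho_0$ and $k$, such that
\begin{equation}\label{eq:lower}
(-1)^k\widehat M(F)_{11}\ge c\rho^{dk}\prod_j|v_j|^{-d}.
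\end{equation}
Now let $\ell\ge r_1^2$. Choose $x_1$ uniformly in $B_\ell$ and the $v_j$ uniformly in
$\mathcal V\cap\{r_1<|v|<\ell\}$, all independently. Then $F\subset B_{k\ell}$ and
$\E|v_j|^{-d}\ge c\ell^{-d}\log\ell$. Hence
\begin{equation}\label{eq:lower2}
|\E\widehat M(F)|\ge c\rho^{dk}(\ell^{-d}\log\ell)^{k-1}.
\end{equation}

\emph{Step 2: The suspension.}
Place independent copies of $F$ at the points of the lattice $3k\ell\,\Z^d$, shifted by
a uniform random vector. Keep each copy independently with probability
$\eta\in[1/2,1]$. This defines a stationary ergodic configuration, with volume
fraction comparable to $\ell^{-d}\rho^d$.

Any $j$ of the points of one copy have joint density at most $C\ell^{-dj}$. Given the
shift, different copies are independent and lie in disjoint balls. So the $j$-point
correlation function is at most $(C_2\ell^{-d})^j$ for every $j$, with $C_2$ independent
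of $j$, $\ell$ and $\eta$. Define $\ell$ by $\lambda=C_2\ell^{-d}$. For small $\lambda$ we
have $\ell\ge r_1^2$ and $\log\ell\ge cL$, and the suspension is $\lambda$-sparse to all
orders.

\smallskip
\emph{Step 3: Choice of $\eta$.}
The matrix $|B_s|^{-1}\E M_k(X_s)$ is a polynomial in $\eta$ of degree at most $k$. The
coefficient of $\eta^j$ collects the sets of $k$ points that meet exactly $j$ copies. In
particular, the coefficient of $\eta$ tends to $(3k\ell)^{-d}\E\widehat M(F)$. By Theorem
\ref{thm:main}(ii), these polynomials converge for each $\eta$. Hence $S_k$ is a
polynomial in $\eta$ of degree at most $k$ with that linear coefficient. All norms on
such polynomials are equivalent. By \eqref{eq:lower2}, there is thus
$\eta\in[1/2,1]$ for which
\[
|S_k|\ge c\,\ell^{-d}|\E\widehat M(F)|\ge c\fb^{\,k}L^{k-1}.
\]
Finally, Theorem \ref{thm:main}(iii) gives
$|S-S^{(n)}|\ge|S_{n+1}|-C\fb^{\,n+2}L^{n+1}$. The last term is negligible for small
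$\lambda$, because $\fb L\le\lambda L\to0$. \qed

\section{Concluding remarks}\label{sec:con}

We have expanded the effective admittivity of a cell suspension to every order, with
optimal errors that are uniform in the frequency. The coefficients involve only
finite groups of cells in free space. In particular, the tensors of two and three
cells, whose relaxation times were computed in \cite[Section 8]{AGGJS}, are the
building blocks of $S_2$ and $S_3$.

Two restrictions remain. First, the cells must lie in disjoint balls with a fixed
relative gap, because \eqref{eq:local} uses an annulus free of membranes. We do not
treat touching cells. Second, we have not tried to minimize the number $8(n+1)^2$ of
correlation bounds. It would be interesting to know whether $n+1$ of them suffice, and
whether the method removes the mixing assumption from the expansion of the effective
viscosity in \cite{DGe}.

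\appendix

\section{Decay of irreducible clusters}\label{app:irr}

\begin{proof}[Proof of Lemma \ref{lem:irr}]
We may take $X=F$. Let $W'$ be any operator with zero diagonal blocks such that all
principal blocks of $A_0-W'$ are invertible. Formula \eqref{eq:dyson}, with $W'$ in
place of $W$, defines an operator $\Sigma[W']$. It is a fixed noncommutative
polynomial in $W'$ and the inverses of these blocks, and $\Sigma[W]=\Sigma(F)$.

\smallskip
\emph{Step 1: Small interactions.}
If $W'$ is small enough, the Neumann series writes $G(F')$ as an absolutely convergent
sum of the terms
\[
A_{x_0x_0}^{-1}W'_{x_0x_1}A_{x_1x_1}^{-1}\cdots W'_{x_{l-1}x_l}A_{x_lx_l}^{-1}
\]
over all walks $(x_0,\dots,x_l)$ in $F'$. By inclusion--exclusion, $\widehat G(F')$ is the
sum over the walks whose set of vertices is exactly $F'$.

Call the step from $x_{i-1}$ to $x_i$ a \emph{cut} if $\{x_0,\dots,x_{i-1}\}$ and
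$\{x_i,\dots,x_l\}$ are disjoint. Splitting a walk at all its cuts gives walks without
cuts on disjoint vertex sets. Conversely, when such walks are concatenated, the cuts
are exactly the joining steps. Comparing with \eqref{eq:dyson} and using induction, we
see that $\Sigma[W']$ is the sum over the walks without cuts whose vertex set is $F$.

Remove a longest step $e_*$ from such a walk. Its length is at least $\diam F/k$. The
two remaining pieces share a vertex, so their steps contain a tree $\mathsf t$ on $F$.
The walk thus has $k$ distinct steps, namely $e_*$ and those of $\mathsf t$, such that
\begin{equation}\label{eq:steps}
\vartheta_{e_*}\prod_{e\in\mathsf t}\vartheta_e\le C(\rho/\diam F)^d\,\Theta(F).
\end{equation}

\emph{Step 2: An analytic family.}
For $e=\{x,y\}$, let $W_e$ consist of the two blocks $W_{xy}$ and $W_{yx}$. Then
$\|W_e\|\le C_3\vartheta_e$. Put $\epsilon=c_0/(C_3k^2)$. Divide $F$ into groups, namely
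the connected components of the graph formed by the pairs with
$\vartheta_e>\epsilon/2$. Call a pair \emph{internal} if it lies within a group, and
\emph{external} otherwise. Internal pairs have length at most $C\rho$, so they satisfy
$\vartheta_e\ge c$. External pairs satisfy $\vartheta_e/\epsilon\le1/2$. Consider
\[
W(t,\zeta)=t\sum_{e\text{ internal}}W_e+\sum_{e\text{ external}}\zeta_eW_e,
\qquad 0\le t\le1,\quad |\zeta_e|\le\epsilon/\vartheta_e .
\]
The operator $A_0-W(t,0)$ is a convex combination of $A_0$ and the direct sum of the
blocks of $A$ on the groups. It is therefore coercive as in \eqref{eq:coer}, with
constant $c_0$. The external sum has norm at most $c_0/2$. Hence all principal blocks
of $A_0-W(t,\zeta)$ have inverses of norm at most $2/c_0$.

It follows that $\Sigma[W(t,\zeta)]$ is bounded by $C$ on this parameter set and
holomorphic near it. Expand it as $\sum_\alpha\Sigma_\alpha(t)\zeta^\alpha$. By Cauchy's
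estimate,
\begin{equation}\label{eq:cauchy}
\|\Sigma_\alpha(1)\|\le C\prod_{e\text{ external}}(\vartheta_e/\epsilon)^{\alpha_e},
\qquad\text{and}\qquad \Sigma(F)=\sum_\alpha\Sigma_\alpha(1).
\end{equation}

\emph{Step 3: Conclusion.}
Call $\alpha$ \emph{admissible} if some walk without cuts, with vertex set $F$, uses each
external pair $e$ exactly $\alpha_e$ times. If $\alpha$ is not admissible, Step 1 shows that
$\Sigma_\alpha(t)=0$ for small $t$. By analyticity, $\Sigma_\alpha(1)=0$.

If $\alpha$ is admissible, take such a walk and select its $k$ steps as in
\eqref{eq:steps}. Each external step that is not selected contributes a factor at most
$1/2$ to \eqref{eq:cauchy}, and there are at least $|\alpha|-k$ of these. Each selected
internal step has $\vartheta_e\ge c$. Therefore
\[
\|\Sigma_\alpha(1)\|\le C2^{-|\alpha|}(\rho/\diam F)^d\,\Theta(F).
\]
Since $\sum_\alpha2^{-|\alpha|}\le2^{k^2}$, the lemma follows.
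\end{proof}

\section{Moments of the averaged densities}\label{app:mom}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
The first bound is \eqref{eq:tree}, since $\log(8kR)\le CL$.

For $F\subset X$, let $F^\sharp$ be the set of centres of the grid cubes that meet $F$.
The map $F\mapsto F^\sharp$ is injective and preserves cardinality and disjointness. It
increases distances by at most $1$, hence by a factor at most $2$. So
$\Theta(F)\le C\Theta(F^\sharp)$. A given set of $j$ grid centres is of the form
$F^\sharp$ with probability at most $\lambda^j$. Moreover, \eqref{eq:tree} also holds for
the set of all grid centres. At most $Cs^d$ cubes meet $B_s$, and the second bound
follows.

For the third bound, let $\mathcal F$ be the family of subsets of $X$ that have $j$
points, have diameter at most $4kR$ and meet $B(\xi,2R)$. Then
\[
\mu_j(\xi)^Q\le CR^{-dQ}\sum_{F_1,\dots,F_Q\in\mathcal F}\Theta(F_1)\cdots\Theta(F_Q).
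\]
A tuple of pairwise disjoint sets occupies $jQ\le2k^2$ distinct cubes. Passing to the
grid as above, we see that the expected contribution of these tuples is at most
\[
CR^{-dQ}\lambda^{jQ}(R^d\Lambda_j)^Q=C(\lambda^j\Lambda_j)^Q .
\]
For the other tuples we use a deterministic bound. The sum of $\Theta(F)$ over
$\mathcal F$ is at most $CR^d\Lambda_j$. The sum over the $F\in\mathcal F$ that meet a given
set of $j$ points is at most $C\Lambda_j$. These tuples therefore contribute at most
$CR^{-d}\Lambda_j^Q$. Finally, $R^{-d}\le\lambda^{2k^2}\le\lambda^{jQ}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alm} Y. Almog, Averaging of dilute random media: a rigorous proof of the
Clausius--Mossotti formula, \emph{Arch. Ration. Mech. Anal.} 207 (2013).

\bibitem{AYZ} N. Alon, R. Yuster and U. Zwick, Color-coding, \emph{J. ACM} 42 (1995).

\bibitem{AGGJS} H. Ammari, J. Garnier, L. Giovangigli, W. Jing and J.-K. Seo,
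Spectroscopic imaging of a dilute cell suspension, arXiv:1310.1292.

\bibitem{DM} M. Dalla Riva and P. Musolino, A singularly perturbed non-ideal
transmission problem and application to the effective conductivity of a periodic
composite, arXiv:1306.6176.

\bibitem{DMP} M. Dalla Riva, P. Musolino and R. Pukhtaievych, Series expansion for the
effective conductivity of a periodic dilute composite with thermal resistance at the
two-phase interface, \emph{Asymptot. Anal.} 111 (2019), 217--250.

\bibitem{DG16} M. Duerinckx and A. Gloria, Analyticity of homogenized coefficients under
Bernoulli perturbations and the Clausius--Mossotti formulas, arXiv:1502.03303.

\bibitem{DGe} M. Duerinckx and A. Gloria, On Einstein's effective viscosity formula,
arXiv:2008.03837.

\bibitem{DGp} M. Duerinckx and A. Gloria, A short proof of Gevrey regularity for
homogenized coefficients of the Poisson point process, arXiv:2201.01566.

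\bibitem{DGcm} M. Duerinckx and A. Gloria, The Clausius--Mossotti formula,
arXiv:2211.05379.

\bibitem{FFC} B. U. Felderhof, G. W. Ford and E. G. D. Cohen, Cluster expansion for the
dielectric constant of a polarizable suspension, \emph{J. Stat. Phys.} 28 (1982).

\bibitem{GV} D. G\'erard-Varet, Derivation of the Batchelor--Green formula for random
suspensions, arXiv:2008.06324.

\bibitem{Jef} D. J. Jeffrey, Conduction through a random suspension of spheres,
\emph{Proc. R. Soc. Lond. A} 335 (1973).

\bibitem{JKO} V. V. Jikov, S. M. Kozlov and O. A. Oleinik, \emph{Homogenization of
Differential Operators and Integral Functionals}, Springer, 1994.

\bibitem{Jing} W. Jing, Homogenization of randomly deformed conductivity resistant
membranes, arXiv:1406.0580.

\bibitem{Max} J. C. Maxwell, \emph{A Treatise on Electricity and Magnetism}, Vol. 1,
Clarendon Press, 1873.

\bibitem{Per} J. Pertinand, A fixed-point approach to Clausius--Mossotti formulas,
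preprint; see the account in \cite[Section 2.3]{DGcm}.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties
of Functions}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
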